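\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Aut{\operatorname{Aut}}
\def\Spec{\operatorname{Spec}}
\def\Proj{\operatorname{Proj}}
\def\ord{\operatorname{ord}}
\def\ini{\operatorname{in}}
\def\sm{\mathrm{sm}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title[Homogeneous fibers of Mori fiber spaces]{Rigidity of simply laced rational homogeneous manifolds as fibers of Mori fiber spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M15, 14D06; Secondary 14E30, 14J45}
\keywords{Rational homogeneous manifolds, Mori fiber spaces, deformation rigidity, varieties of minimal rational tangents}

\begin{document}

\begin{abstract}
Let $S$ be a rational homogeneous manifold of Picard number one. By theorems of Hwang and Mok, with one exception, a smooth projective family with general fiber $S$ has no other fiber. We ask whether this remains true when only the total space is assumed to be smooth, as for the contraction of an extremal ray on a projective manifold. We prove that it does for every $S$ of type $A$, $D$ or $E$: a Mori fiber space over a curve with smooth total space, general fiber $S$ and trivial monodromy is a fiber bundle. The same holds for flat morphisms over a base of any dimension if the ample generator extends to a relatively ample line bundle. Isotropic Grassmannians show that neither the condition on the type nor that on the monodromy can be dropped.

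The proof considers only lines defined over the field of Laurent series, without base change. Their limits avoid the singularities of the special fiber, which allows an induction on the family of lines through a point.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a complex rational homogeneous manifold of Picard number one. The identity component $\Aut^0(S)$ of its automorphism group is simple, and $S$ corresponds to one node of the Dynkin diagram of $\Aut^0(S)$. By the type of $S$ we always mean the type of this diagram, so that all projective spaces and all spinor varieties are simply laced. The group $\Aut(S)/\Aut^0(S)$ consists of the symmetries of the diagram fixing the node (\cite{De}).

Consider a projective morphism $f:X\to Y$ between smooth varieties whose general fiber is $S$. The basic example is the contraction of an extremal ray of a projective manifold onto a curve. The problem is to decide whether $f$ can have degenerate fibers. It is classical that this cannot happen for such a contraction when $S$ is a projective space, and that it does happen when $S$ is a hyperquadric. Smoothness of $X$ is essential, since every $S$ degenerates to the cone over a hyperplane section in a family whose total space has at most one singular point.

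Since $H^1(S,TS)=0$ (\cite{Bo}), the set $Y^\circ$ of points over which the fiber is isomorphic to $S$ is open, and $f$ is a fiber bundle over it. We say that $f$ has {\it trivial monodromy} if the homomorphism $\pi_1(Y^\circ)\to\Aut(S)/\Aut^0(S)$ is trivial. We prove the following.

\begin{theorem}\label{main}
Let $S$ be a rational homogeneous manifold of Picard number one of type $A$, $D$ or $E$. Let $f:X\to Y$ be a flat projective morphism between smooth connected quasi-projective varieties, with general fiber $S$ and trivial monodromy. Assume that
\begin{enumerate}
\item[\rm(a)] $Y$ is a curve and every fiber of $f$ is irreducible; or
\item[\rm(b)] some $f$-ample line bundle restricts to the ample generator of the Picard group of a general fiber.
\end{enumerate}
Then $f$ is smooth and every fiber of $f$ is isomorphic to $S$.
\end{theorem}

\noindent
Condition (a) holds for every Mori fiber space over a curve. The monodromy condition is empty when $\Aut(S)$ is connected. This is the case for the Grassmannians $Gr(k,N)$ with $N\neq 2k$, for the spinor varieties of dimension at least $10$, for the Cayley plane, and for every $S$ of type $E_7$ or $E_8$. In the other direction, singular fibers occur for every $S$ of type $B$ or $C$, and, with nontrivial monodromy, for the remaining manifolds of type $D$ (Proposition \ref{examples}).\\

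Earlier results are of two kinds. The first assumes that $f$ itself is smooth. Hwang and Mok proved deformation rigidity under this assumption for Hermitian symmetric spaces (\cite{HM98}), and then for the other manifolds of Picard number one (\cite{Hw}, \cite{HM02}, \cite{HM05}). The only exception is the manifold of type $(B_3,\alpha_2)$, found by Pasquier--Perrin (\cite{PP}). Their starting point is that all minimal rational curves through a general point of the special fiber are free. This fails for curves meeting the singular locus of a fiber.

Results of the second kind allow singular fibers, but concern manifolds of very small coindex. Mori described the fibers of extremal contractions of threefolds (\cite{Mo}). Fujita treated fibrations with general fiber a projective space (\cite{Fu87}, see also \cite{HN}), and studied del Pezzo fibrations over curves, a class which includes the fiber $Gr(2,5)$ (\cite{Fu90}). Fujita's methods rest on the classification of polarized varieties of small $\Delta$-genus, which has no analogue for a general $S$. To our knowledge Theorem \ref{main} was not known for $Gr(2,N)$ with $N\geq 6$, nor for any manifold of type $E$.\\

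Our strategy is to work over $K=\mathbb C((t))$ and never to make a base change. As the total space is smooth, every $K$-point specializes to a smooth point of the special fiber. This is the familiar property behind weak N\'eron models (\cite{BLR}). A line defined over $K$ specializes to an irreducible curve, each point of which is the limit of a $K$-point. Hence the limit avoids the singular locus. It follows that in the family of lines through a general section, again every $K$-point specializes to a smooth point. We do not know in advance that the total space of this family is smooth, but the weaker property is enough for an induction on the dimension.

The next step follows Hwang and Mok (\cite{HM98}, \cite{HM02}). The limit lines span a distribution, and a presentation of the nilradical of a parabolic subalgebra determines its symbol algebra. We cannot use compactness or the Picard number of the smooth locus of the special fiber, and we replace them by chains of lines and planes over $K$. Finally, we identify the ring of sections on this smooth locus by counting weighted jets. This forces the smooth locus to be the whole fiber. The rigidity theorems of Hwang and Mok are not used.

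Section 2 fixes notation and recalls facts on lines and on nilradicals. In Section 3 we specialize lines, planes and quadric surfaces. Section 4 contains the induction (Theorem \ref{local}), the proof of Theorem \ref{main}, and the examples.

We do not decide whether singular fibers occur in types $F_4$ and $G_2$, or with nontrivial monodromy for $Gr(k,2k)$, $k\ge3$, and for the two manifolds of type $E_6$ having an outer automorphism. Remark \ref{why} explains where the argument uses that the diagram is simply laced.

\section{Preliminaries}

The induction requires products. Until Section \ref{last}, $S=S_1\times\dots\times S_m$ denotes a product of $m\ge0$ rational homogeneous manifolds of Picard number one of types $A$, $D$, $E$, and $\mathcal O(1)$ is the tensor product of the ample generators of the factors. Put $n=\dim S$, $A=\mathbb C[[t]]$ and $K=\mathbb C((t))$.

\subsection{Lines and planes}

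Write $S=G/P$ with $G$ semisimple and simply connected, and let $o$ be the base point. Let $\alpha_1,\dots,\alpha_r$ be the simple roots and $P_1,\dots,P_r$ the minimal parabolic subgroups. Then $P$ is given by a set $J$ of nodes containing one node from each component of the Dynkin diagram. Let $V_k$ be the irreducible $G$-module of highest weight $k\sum_{i\in J}\varpi_i$. We have $S\subset\mathbb P(V_1)$ and $H^0(S,\mathcal O(k))=V_k^*$.

Let $L$ be the Levi subgroup of $P$ and $\mathfrak n=\mathfrak n_1\oplus\mathfrak n_2\oplus\cdots$ the nilradical of the opposite parabolic subalgebra. It has dimension $n$ and is generated by $\mathfrak n_1=\bigoplus_{i\in J}\mathfrak n_1^i$. Here $\mathfrak n_1^i$ is the irreducible $L$-module whose highest weight vector is a root vector $e_i$ for $-\alpha_i$. Put $\mathcal C_i=L\cdot[e_i]\subset\mathbb P(\mathfrak n^i_1)$.

The weight $-\alpha_i$ restricts to the sum of the fundamental weights of the nodes adjacent to $i$, and these nodes lie in different components of the diagram of $L$. Therefore {\it $(\mathcal C_i,\mathcal O(1))$ is a product of the same kind as $(S,\mathcal O(1))$}, of smaller dimension.

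For $i\in J$ the orbit $\ell_i=P_i\cdot o$ is a line. Its translates are called lines {\it of type} $i$.

\begin{proposition}[Section 4 of \cite{LM}]\label{lines}
Every line on $S$ is of type $i$ for exactly one $i\in J$. The lines of type $i$ form a rational homogeneous manifold under $G$. The tangent direction identifies the variety of lines of type $i$ through $o$ with $\mathcal C_i$.
\end{proposition}

By a {\it $K$-line} or a {\it $K$-plane} we mean a linear subspace of dimension one or two which is defined over $K$ and contained in $S_K$. A {\it $K$-quadric} is a surface $\ell\times\ell'\times\{z\}\subset S_K$, where $\ell,\ell'$ are $K$-lines in two different factors and $z$ is a $K$-point of the product of the other factors.

\begin{lemma}\label{chains}
\begin{enumerate}
\item[\rm(1)] Any two $K$-points of $S$ are joined by a chain of $K$-lines meeting in $K$-points.
\item[\rm(2)] Any two $K$-lines of the same type are joined by a sequence of $K$-lines in which consecutive members lie in a $K$-plane or in the same ruling of a $K$-quadric.
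\item[\rm(3)] A $K$-line in the variety of lines of type $i$ through a $K$-point is a pencil of lines in a $K$-plane.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Bruhat decomposition, $G(K)$ is generated by the groups $P_j(K)$, and it is transitive on $K$-points and on $K$-lines of a given type. The orbit $P_j\cdot o$ is $\ell_j$ if $j\in J$ and is $\{o\}$ otherwise. This gives (1).

If $j$ is adjacent to $i$, the subgroup $SL_3$ given by $\{i,j\}$ generates its standard representation from the highest weight vector of $V_1$, so $P_j\cdot\ell_i$ is a plane. If $j\in J\setminus\{i\}$, then $P_j$ moves $\ell_i$ in one ruling of $\ell_i\times\ell_j$. For all other $j$ the group $P_j$ preserves $\ell_i$. This gives (2).

By Proposition \ref{lines} applied to $\mathcal C_i$, every line on $\mathcal C_i$ is an $L$-translate of the pencil of lines through $o$ in one of the planes $P_j\cdot\ell_i$. This gives (3).
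\end{proof}

\subsection{The nilradical}

Call a pair of nonzero vectors $a,b\in\mathfrak n_1$ {\it special} if $[a]$ and $[b]$ lie on a line contained in some $\mathcal C_i$, or if $[a]\in\mathcal C_i$ and $[b]\in\mathcal C_j$ with $i\ne j$. Let $I_k$ be the left ideal of the enveloping algebra $U(\mathfrak n)$ generated by the powers $a^{k+1}$ with $[a]\in\bigcup_i\mathcal C_i$. The graded dual $U(\mathfrak n)^*$, with the product dual to the coproduct, is the ring of polynomial functions on the group $\exp\mathfrak n$.

\begin{proposition}\label{algebra}
\begin{enumerate}
\item[\rm(1)] A linear map $\tau$ from $\mathfrak n_1$ to a Lie algebra, such that $[\tau a,\tau b]=0$ for all special pairs, extends to a homomorphism on $\mathfrak n$.
\item[\rm(2)] Restriction to the open cell $\exp(\mathfrak n)\cdot o$ identifies $H^0(S,\mathcal O(k))$ with the annihilator $I_k^\perp\subset U(\mathfrak n)^*$, compatibly with products.
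\end{enumerate}
\end{proposition}

\begin{proof}
(1) (cf. \cite{HM02}.) A minimal space of relations for $\mathfrak n$ is given by $H_2(\mathfrak n)$. By Kostant's theorem (\cite{Kos}), this $L$-module is generated by one vector for each Schubert surface of $S$, namely the exterior product of the root vectors in the corresponding inversion set. These vectors are $e_i\wedge[e_j,e_i]$, where $i\in J$, the node $j$ is adjacent to $i$ and $e_j$ is a root vector for $-\alpha_j$, and $e_i\wedge e_j$ for distinct $i,j\in J$. They lie in $\wedge^2\mathfrak n_1$, and their $L$-translates come from special pairs.

(2) The module $V_k$ is the quotient of the generalized Verma module $U(\mathfrak n)v$ by the submodule generated by the singular vectors $e_i^{k+1}v$, $i\in J$ (21.4 of \cite{Hu}). As an $\mathfrak n$-module this submodule is generated by their $L$-translates. Thus $V_k=U(\mathfrak n)/I_k$, and we take duals.
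\end{proof}

\subsection{Models}

A {\it model} of $S$ is a flat projective $A$-scheme $\mathcal X$ with an ample line bundle $\mathcal L$ and an identification of its generic fiber with $(S_K,\mathcal O(1))$. Let $\mathcal X^{\sm}$ be the open set where $\mathcal X$ is smooth over $A$. We write $X_0$ for the closed fiber and $X^\circ=X_0\cap\mathcal X^{\sm}$.

The $K$-points of $S$ are the same as the sections $\sigma:\Spec A\to\mathcal X$. By Hensel's lemma, every closed point of $X^\circ$ lies on a section. We call the model {\it admissible} if, conversely, every section is contained in $\mathcal X^{\sm}$.

\begin{lemma}\label{regular}
A model whose total space is regular is admissible.
\end{lemma}

\begin{proof}
A section through $x\in X_0$ gives a local homomorphism $\mathcal O_{\mathcal X,x}\to A$ sending $t$ to $t$. Hence $t\notin\mathfrak m_x^2$, and $X_0$ is smooth at $x$.
\end{proof}

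A {\it lattice} in a finite-dimensional $K$-vector space $E$ is the $A$-span of a basis. Suppose that $\nu:E\setminus\{0\}\to\mathbb Z$ satisfies $\nu(cu)=\nu(u)+\ord_t c$ and $\nu(u+u')\geq\min\{\nu(u),\nu(u')\}$, where $\nu(0)=\infty$. Then $\{\nu\ge0\}$ is a lattice, because all norms on $E$ are equivalent over the complete field $K$.

\section{Specialization of lines and planes}

In this section $(\mathcal X,\mathcal L)$ is an admissible model of $S$. For each $K$-point $\sigma$ it determines a lattice $\sigma^*\mathcal L$ in the fiber of $\mathcal O(1)$ at $\sigma$. These lattices suffice to extend morphisms.

\begin{lemma}\label{extension}
Let $\mathcal Y$ be a smooth projective $A$-scheme with a line bundle $\mathcal M$, and let $\varphi:\mathcal Y_K\to S_K$ be a morphism with an identification $\varphi^*\mathcal O(1)=\mathcal M_K$. Assume that the lattices $p^*\mathcal M$ and $\varphi(p)^*\mathcal L$ agree for every $K$-point $p$ of $\mathcal Y$. Then $\varphi$ extends to a morphism $\mathcal Y\to\mathcal X^{\sm}$ with $\varphi^*\mathcal L=\mathcal M$.
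\end{lemma}

\begin{proof}
Take sections $s_0,\dots,s_N$ of a power $\mathcal L^k$ which embed $\mathcal X$ into $\mathbb P^N_A$. Each $\varphi^*s_a$ is a section of $\mathcal M^k$ over $\mathcal Y_K$, and its value at every $K$-point $p$ lies in $p^*\mathcal M^k$. Taking $p$ through a general point of a component of the closed fiber, we see that $\varphi^*s_a$ has no pole there. So it extends to $\mathcal Y$.

For every $p$, one of these values generates $p^*\mathcal M^k$. Every closed point of the closed fiber lies on some $p$, so the sections $\varphi^*s_a$ generate $\mathcal M^k$ and define the extension. The image of such a closed point lies on the section $\varphi(p)$, hence in $\mathcal X^{\sm}$.
\end{proof}

\begin{proposition}\label{limits}
The inclusion of a $K$-line, a $K$-plane or a $K$-quadric in $S_K$ extends, in suitable coordinates, to a morphism
$$\mathbb P^1_A\to\mathcal X^{\sm},\qquad \mathbb P^2_A\to\mathcal X^{\sm},\qquad\text{or}\qquad \mathbb P^1_A\times_A\mathbb P^1_A\to\mathcal X^{\sm},$$
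under which $\mathcal L$ pulls back to $\mathcal O(1)$, $\mathcal O(1)$ or $\mathcal O(1,1)$, respectively.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the normalization of the closure of a $K$-line. The ample bundle $\mathcal L$ has degree one on its closed fiber $\Lambda_0$, which is therefore irreducible and generically reduced. Since $\Lambda$ is a normal surface, $\Lambda_0$ is reduced. It has arithmetic genus zero, so $\Lambda_0=\mathbb P^1$ and $\Lambda=\mathbb P^1_A$. Every closed point of $\Lambda_0$ lies on a section, so $\Lambda$ maps into $\mathcal X^{\sm}$.

Let $\mathbb P(E)$ be a $K$-plane. A nonzero vector $u\in E$ lies in the fiber of $\mathcal O(-1)$ at the $K$-point $\sigma=[u]$. Let $\nu(u)$ be the largest integer $c$ with $u\in t^c\sigma^*\mathcal L^{-1}$. By the case of lines, the inequality $\nu(u+u')\ge\min\{\nu(u),\nu(u')\}$ holds on each two-dimensional subspace of $E$. Hence it holds on $E$, and $E_A=\{\nu\geq0\}$ is a lattice. Apply Lemma \ref{extension} to $\mathbb P(E_A)$.

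Finally, consider a $K$-quadric, written $\ell\times\ell'$. Since $\mathcal X^{\sm}$ is regular, the ample generator of the factor containing $\ell$ extends to a line bundle $\mathcal L_1$ on $\mathcal X^{\sm}$. Put $\mathcal L_2=\mathcal L\otimes\mathcal L_1^{-1}$. On $\ell\times\ell'$ these bundles are $\mathcal O(1,0)$ and $\mathcal O(0,1)$.

For $y\in\ell(K)$, the line $\{y\}\times\ell'$ extends to $\mathbb P^1_A\to\mathcal X^{\sm}$. The pull-back of $\mathcal L_1$ has degree zero, so it is trivial. Hence the lattice in $\mathcal O_\ell(1)_y$ defined by $\mathcal L_1$ at $(y,y')$ does not depend on $y'\in\ell'(K)$. It is thus the lattice given by the model $(\mathbb P^1_A,\mathcal L_1)$ of one fixed line $\ell\times\{y_0'\}$. The same holds for $\mathcal L_2$ with the factors exchanged. Apply Lemma \ref{extension} to the product of these two models.
\end{proof}

The restriction $\mathbb P^1\to X^\circ$ to the closed fiber of the extension of a $K$-line of type $i$ will be called a {\it limit line of type} $i$.

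\begin{proposition}\label{divisors}
\begin{enumerate}
\item[\rm(1)] The smooth variety $X^\circ$ is nonempty and irreducible.
\item[\rm(2)] For each nonzero effective divisor $D$ on $X^\circ$ there is $i\in J$ such that $D$ meets every limit line of type $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $S$ has $K$-points, $X^\circ$ is nonempty. Lift two points of $X^\circ$ to $K$-points. By Lemma \ref{chains} (1) and Proposition \ref{limits}, they are joined by a chain of limit lines inside $X^\circ$. This proves (1).

Take such a chain from a point outside $D$ to a point of $D$. The first member which meets $D$ is not contained in $D$, so it has positive degree with respect to $D$. Let $i$ be its type. By Lemma \ref{chains} (2) and Proposition \ref{limits}, a line bundle on $X^\circ$ has the same degree on all limit lines of type $i$. This proves (2).
\end{proof}

\section{Rigidity}

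Theorem \ref{main} will be deduced from the following local statement.

\begin{theorem}\label{local}
Every admissible model $(\mathcal X,\mathcal L)$ of $S$ is isomorphic over $A$ to $(S_A,\mathcal O(1))$.
\end{theorem}

This is clear when $S$ is a point. In Sections 4.1--4.3 we fix an admissible model with $n>0$ and assume the theorem in smaller dimension.

\subsection{Varieties of minimal rational tangents}

Let $\mathcal H$ be the space of one-pointed stable maps of genus zero and $\mathcal L$-degree one to the fibers of $\mathcal X$. It is projective over $A$ (\cite{AK}). Since $\mathcal L$ is ample, such a map has domain $\mathbb P^1$ and is birational onto its image. In particular it has no automorphisms, and $\mathcal H$ carries a universal family. Let $\mathrm{ev}:\mathcal H\to\mathcal X$ be the evaluation at the marked point and $\psi$ the cotangent line bundle at the marked point.

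\begin{lemma}\label{ample}
The line bundle $\psi$ is ample on $\mathrm{ev}^{-1}(x)$ for each $x\in X_0$.
\end{lemma}

\begin{proof}
Let $B\subset\mathrm{ev}^{-1}(x)$ be an irreducible subvariety of dimension $d\geq1$. Let $p:\mathcal P\to B$ be the universal $\mathbb P^1$-bundle, $\Sigma$ the marked section and $e:\mathcal P\to X_0$ the universal map. The bundle $e^*\mathcal L$ has degree one on the fibers and is trivial on $\Sigma$. Hence
$$e^*\mathcal L=\mathcal O(\Sigma)\otimes p^*\psi,\qquad (e^*\mathcal L)^{d+1}=e^*\mathcal L\cdot(p^*\psi)^d=\psi^d\cdot B .$$
So $\psi^d\cdot B>0$ whenever $e$ is generically finite.

If $d=1$, then $e(\mathcal P)$ is a surface, because a given curve is the image of only finitely many members of $\mathrm{ev}^{-1}(x)$. Thus $\psi$ is positive on all curves. For arbitrary $d$, the first formula now shows that $e^*\mathcal L$ is positive on every curve not contained in $\Sigma$. So $e$ is generically finite. We conclude by the Nakai--Moishezon criterion.
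\end{proof}

Let $\mathcal U\subset\mathcal H$ be the open set of maps which have image in $\mathcal X^{\sm}$ and are free, i.e., the pull-back of the relative tangent bundle is globally generated. Then $\mathrm{ev}:\mathcal U\to\mathcal X^{\sm}$ is smooth (II.3.5 of \cite{Ko}). In particular each point of its closed fiber is a pointed limit line. The type is detected by the degrees of line bundles on $\mathcal X^{\sm}$, so $\mathcal U$ is a disjoint union of open sets $\mathcal U^i$, $i\in J$. Write $\mathcal K^i_x$ for the fiber of $\mathcal U^i$ over $x\in X^\circ$.

By II.3.10 of \cite{Ko}, there is a dense open set $\Omega\subset X^\circ$ such that every map $\mathbb P^1\to X^\circ$ of degree one meeting $\Omega$ is free. We will shrink $\Omega$ finitely many times.

\begin{proposition}\label{vmrt}
Let $\sigma$ be a section through $x\in\Omega$, and let $\mathcal U^i_\sigma$ be the pull-back of $\mathcal U^i$ by $\sigma$. Then $(\mathcal U^i_\sigma,\psi)\simeq((\mathcal C_i)_A,\mathcal O(1))$. In particular $(\mathcal K^i_x,\psi)\simeq(\mathcal C_i,\mathcal O(1))$.
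\end{proposition}

\begin{proof}
The scheme $\mathcal U^i_\sigma$ is smooth over $A$, and by Proposition \ref{lines} its generic fiber is $((\mathcal C_i)_K,\mathcal O(1))$. Let $\mathcal Z$ be its closure in $\mathrm{ev}^{-1}(\sigma)$. By Lemma \ref{ample}, $(\mathcal Z,\psi)$ is a model of $\mathcal C_i$.

A section of $\mathcal Z$ is a $K$-line through $\sigma$. By Proposition \ref{limits} its limit lies in $X^\circ$. The limit passes through $x\in\Omega$, so it is free. Thus every section lies in the smooth open subset $\mathcal U^i_\sigma$, and $\mathcal Z$ is admissible. By induction $(\mathcal Z,\psi)\simeq((\mathcal C_i)_A,\mathcal O(1))$. Now every closed point of the closed fiber of $\mathcal Z$ lies on a section, so $\mathcal Z=\mathcal U^i_\sigma$.
\end{proof}

\begin{remark}\label{why}
For a Lagrangian Grassmannian the variety of lines through a point is a Veronese variety, which contains no lines. Already a conic has a regular model whose closed fiber is a pair of lines, so the induction breaks down. This is the reason for the restriction to simply laced diagrams.
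\end{remark}

\subsection{The distribution spanned by limit lines}

For $x\in\Omega$ let $W_x\subset T_xX^\circ$ be the span of the tangent vectors at the marked point of the members of all $\mathcal K^i_x$. Choose a section $\sigma$ through $x$ and isomorphisms as in Proposition \ref{vmrt}. The derivative at the marked point is a homomorphism $\mathcal O(-1)\to T_xX^\circ\otimes\mathcal O$ on $\mathcal C_i$. Since $H^0(\mathcal C_i,\mathcal O(1))=(\mathfrak n_1^i)^*$, it is induced by a linear map on $\mathfrak n_1^i$. Together these give a linear surjection
$$\tau:\mathfrak n_1\longrightarrow W_x .$$
After shrinking $\Omega$, we may assume that $W^1=W$ and all $W^{d+1}=W^d+[W,W^d]$ are subbundles of $T\Omega$. The {\it symbol algebra} $\mathfrak m=\bigoplus_d W^d_x/W^{d-1}_x$ is a graded Lie algebra generated by $W_x$. Every limit line is tangent to $W$ at each of its points in $\Omega$, since we may move the marked point.

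\begin{lemma}\label{generating}
We have $W^d=T\Omega$ for large $d$. Hence $\dim\mathfrak m=n$.
\end{lemma}

\begin{proof}
Otherwise $W$ is contained in an integrable subbundle $F\ne T\Omega$. Fix a periodic sequence $i_1,i_2,\dots$ running through $J$. A {\it chain of length $q$} from $x\in\Omega$ consists of points $x=x_0,x_1,\dots,x_q$ of $\Omega$ and, for each $a$, a member of $\mathcal K^{i_a}_{x_{a-1}}$ with a point on it mapping to $x_a$. We allow this point to be the marked point. By Proposition \ref{vmrt} and the smoothness of $\mathrm{ev}$, these chains form an irreducible variety.

Let $Z_q(x)\subset X_0$ be the closure of the set of their end points. Then $x\in Z_q(x)\subset Z_{q+1}(x)$. Chains close to one in which each chosen point is the marked point end in the local leaf of $F$ through $x$. Therefore $\dim Z_q(x)<n$. If $Z_q(x)$ does not grow during a full period, it never grows again. So it equals a fixed variety $Z(x)$ for $q\geq(n+1)|J|$.

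If $x,y\in\Omega$ lie on a limit line, concatenation of chains gives $Z(y)\subset Z(x)$, and by symmetry $Z(y)=Z(x)$. Thus $x\mapsto Z(x)$ defines a nonconstant rational map to a Chow variety of $X_0$, which is constant along a general free limit line of each type. We obtain a nonconstant rational function $h$ on $X^\circ$ with the same property.

Choose $c\in\mathbb C$ such that the zero divisor $D$ of $h-c$ is nonempty. A general free limit line of type $i$ avoids the indeterminacy locus of $h$, which has codimension at least two (II.3.7 of \cite{Ko}). It passes through a general point, where $h\neq c$. So it is disjoint from $D$. This holds for every $i$, contradicting Proposition \ref{divisors} (2).
\end{proof}

\begin{proposition}\label{symbol}
The map $\tau$ extends to an isomorphism of graded Lie algebras $\mathfrak n\to\mathfrak m$.
\end{proposition}

\begin{proof}
Let $a,b$ be a special pair. We claim that $[\tau a,\tau b]=0$ in $\mathfrak m$. We may assume that $\tau a$ and $\tau b$ are linearly independent.

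Suppose that $[a],[b]$ lie on a line $\lambda\subset\mathcal C_i$. By Proposition \ref{vmrt} we regard $\lambda_A$ as a subscheme of $\mathcal U^i_\sigma$. By Lemma \ref{chains} (3) its generic fiber is the pencil of lines through $\sigma$ in a $K$-plane. Extend this plane by Proposition \ref{limits}. Let $\varphi:\mathbb P^2\to X^\circ$ be the map on closed fibers and $p\in\mathbb P^2$ the limit of $\sigma$. The members of $\lambda$ are the restrictions of $\varphi$ to the lines through $p$. Hence $d\varphi(T_p\mathbb P^2)$ is spanned by $\tau a,\tau b$, and $\varphi$ is an immersion at $p$. All lines of $\mathbb P^2$ give limit lines, so $\varphi$ is tangent to $W$ near $p$. The existence of this integral surface proves the claim.

If $[a]\in\mathcal C_i$ and $[b]\in\mathcal C_j$ with $i\neq j$, lift them to $K$-lines through $\sigma$. These are rulings of a $K$-quadric. The same argument applies to its limit $\mathbb P^1\times\mathbb P^1\to X^\circ$.

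By Proposition \ref{algebra} (1), $\tau$ extends to a surjection $\mathfrak n\to\mathfrak m$. By Lemma \ref{generating} both algebras have dimension $n$.
\end{proof}

\subsection{The ring of sections}

Put $R_k=H^0(\mathcal X^{\sm},\mathcal L^k)$ and $R=\bigoplus_{k\geq 0} R_k$. As $X^\circ$ is irreducible, $R_k$ consists of the elements of $H^0(S_K,\mathcal O(k))$ of nonnegative order along $X^\circ$, and so it is a lattice. Therefore
$$\overline R_k:=R_k/tR_k\subset H^0(X^\circ,\mathcal L^k),\qquad \dim\overline R_k=\dim V_k .$$
We determine $\overline R=\bigoplus\overline R_k$ by means of weighted jets, a standard tool for linear differential equations on filtered manifolds (\cite{Mr}, \cite{DMM}).

\begin{proposition}\label{ring}
The ring $\overline R$ is generated in degree one, and $(\Proj\overline R,\mathcal O(1))$ is isomorphic to $(S,\mathcal O(1))$.
\end{proposition}

\begin{proof}
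Fix a nonzero $s_0\in\overline R_1$ and a point $x\in\Omega$ with $s_0(x)\ne0$. Identify $\mathfrak m$ with $\mathfrak n$ by Proposition \ref{symbol}.

For a nonzero germ $h$ of a holomorphic function at $x$, let $w(h)$ be the least $d$ such that $(\xi_1\cdots\xi_dh)(x)\ne0$ for some local sections $\xi_1,\dots,\xi_d$ of $W$. It is finite by Lemma \ref{generating}. Let $\eta_1,\dots,\eta_q$ be sections of $W^{d_1},\dots,W^{d_q}$. The number $(\eta_1\cdots\eta_qh)(x)$ vanishes if $\sum d_a<w(h)$. If $\sum d_a=w(h)$, it depends only on the classes of the $\eta_a$ in $\mathfrak m$, and it respects the commutation relations. It thus defines a nonzero element $\ini(h)\in U(\mathfrak n)^*$ of degree $w(h)$. By the Leibniz rule, $\ini(hh')=\ini(h)\ini(h')$.

We claim that $\ini(s/s_0^k)\in I_k^\perp$ for every nonzero $s\in\overline R_k$. Let $[a]\in\mathcal C_i$. Then $\tau a\neq0$, and we choose a germ of a hypersurface $H$ through $x$ transverse to $\tau a$. Since $\mathrm{ev}$ is smooth, there is a holomorphic family of maps $g_y\in\mathcal K^i_y$, $y\in H$, with $g_x$ corresponding to $[a]$. The section $g_y^*s_0$ has exactly one zero. Choose the coordinate $z$ on $\mathbb P^1$, holomorphically in $y$, so that the marked point is $0$, this zero is $\infty$, and $g_x'(0)=\tau a$.

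Then $(y,z)\mapsto g_y(z)$ is a local coordinate system at $x$, and $\xi=\partial/\partial z$ is a section of $W$ with $\xi(x)=\tau a$. Since $g_y^*\mathcal L$ has degree one, $s/s_0^k$ is a polynomial of degree at most $k$ in $z$. Thus $\xi^{k+1}(s/s_0^k)$ vanishes identically, and $\ini(s/s_0^k)$ annihilates $U(\mathfrak n)a^{k+1}$. This proves the claim.

Filter $\overline R_k$ by $w(s/s_0^k)$. By the claim and Proposition \ref{algebra} (2), we get an injective homomorphism
$$\operatorname{gr}\overline R\longrightarrow\bigoplus_kI_k^\perp=\bigoplus_kH^0(S,\mathcal O(k)).$$
In degree $k$ both sides have dimension $\dim V_k$, so it is an isomorphism. The right hand side is generated in degree one, hence so is $\overline R$. The Rees algebra of the filtration gives a flat polarized family over $\mathbb A^1$, with fiber $(S,\mathcal O(1))$ over $0$ and fiber $(\Proj\overline R,\mathcal O(1))$ over every other point. Since $S$ is smooth and $H^1(S,TS)=H^1(S,\mathcal O)=0$, the two are isomorphic.
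\end{proof}

\noindent{\it Proof of Theorem \ref{local}.}
By Proposition \ref{ring} and Nakayama's lemma, $R$ is generated by $R_1$. So $\mathcal Y=\Proj R$ is flat and projective over $A$, with generic fiber $S_K$ and closed fiber $S$. Put $\mathcal M=\mathcal O_{\mathcal Y}(1)$. From $H^1(S,TS)=H^1(S,\mathcal O)=0$ we get $(\mathcal Y,\mathcal M)\simeq(S_A,\mathcal O(1))$.

Let $\sigma$ be a $K$-point of $S$, and take $k>0$ such that $\mathcal L^k$ is globally generated. The lattice $\sigma^*\mathcal M^k$ is generated by the values of $R_k$ at $\sigma$. These values lie in $\sigma^*\mathcal L^k$, because the section $\sigma$ is contained in $\mathcal X^{\sm}$. They generate it, because $R_k\supset H^0(\mathcal X,\mathcal L^k)$. Hence $\sigma^*\mathcal M=\sigma^*\mathcal L$.

By Lemma \ref{extension}, the identity of $S_K$ extends to $\varphi:\mathcal Y\to\mathcal X^{\sm}$ with $\varphi^*\mathcal L=\mathcal M$. The image is closed and dense in $\mathcal X$, so $\mathcal X=\mathcal X^{\sm}$. As $\mathcal M$ is ample, $\varphi$ is finite. Being birational onto a normal scheme, it is an isomorphism. \qed\\

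\noindent{\it Proof of Theorem \ref{main}.}
Assume first that $Y$ is a curve. Let $y\in Y$, identify the completed local ring at $y$ with $A$, and put $\mathcal X=X\times_Y\Spec A$. This scheme is regular. Since the monodromy is trivial, the bundle over $Y^\circ$ is associated to a torsor under the connected group $\Aut^0(S)$. Such a torsor is trivial over $K$ by Steinberg's theorem (\cite{St}). Hence $\mathcal X_K\simeq S_K$.

In case (b), $\mathcal X$ is therefore a model of $S$. In case (a), extend $\mathcal O(1)$ to a line bundle $\mathcal L$ on $\mathcal X$. An ample line bundle on $\mathcal X$ differs from a positive power of $\mathcal L$ by a divisor supported on the irreducible closed fiber. Such a divisor has a principal multiple, so $\mathcal L$ is ample, and $\mathcal X$ is again a model. By Lemma \ref{regular} and Theorem \ref{local}, the fiber over $y$ is isomorphic to $S$.

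Now let $Y$ have any dimension, let $\mathcal L$ be as in (b), and suppose that $Y^\circ\neq Y$. For large $k$ the bundle $\mathcal L^k$ is $f$-very ample, and $f_*\mathcal L^k$ is locally free and commutes with base change. Trivializing it over an affine open set $Y'\not\subset Y^\circ$, we get a morphism from $Y'$ to the Hilbert scheme of some $\mathbb P^N$. Its image lies in the closure of the orbit $PGL_{N+1}/\Aut(S)$ of $S$, and $Y'\cap Y^\circ$ is the inverse image of this orbit. The orbit is affine because $\Aut(S)$ is reductive (\cite{Ma}). Hence $Y'\cap Y^\circ$ is affine, and $Y\setminus Y^\circ$ contains a divisor.

A general complete intersection curve $C\subset Y$ meets both this divisor and $Y^\circ$. By Bertini's theorem $C$ and $f^{-1}(C)$ are smooth. This contradicts the case of curves. \qed

\subsection{Isotropic Grassmannians}\label{last}

The manifolds of classical type other than the Grassmannians and the spinor varieties do admit singular fibers. We write $OG(k,N)$ and $IG(k,N)$ for the manifolds of isotropic $k$-planes of a nondegenerate symmetric, respectively skew-symmetric, form on $\mathbb C^N$.

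\begin{proposition}\label{examples}
Let $S=OG(k,N)$ with $k\geq1$ and $N\ge2k+3$, or $S=IG(k,N)$ with $2\le k\le N/2$. Then there is a projective morphism $f:X\to\mathbb A^1$ from a smooth variety such that $f^{-1}(t)\simeq S$ for $t\neq0$, while $f^{-1}(0)$ is irreducible, normal and singular.
\end{proposition}

\begin{proof}
Write $\mathbb C^N=E'\oplus E$, with $\dim E=1$ in the symmetric case and $\dim E=2$ in the skew-symmetric case. Take nondegenerate forms $b'$ on $E'$ and $b$ on $E$. Let $X\subset Gr(k,N)\times\mathbb A^1$ be the scheme of pairs $(U,t)$ such that $b'+tb$ vanishes on $U$.

At a point $(U,0)$ of $X$, the derivative of this equation along the Grassmannian has cokernel $S^2(U\cap E)^*$, respectively $\wedge^2(U\cap E)^*$. This is zero unless $E\subset U$. In that case it is spanned by $b$, which is the derivative with respect to $t$. Hence $X$ is smooth of dimension $\dim S+1$, and $f$ has vanishing differential exactly on the nonempty set $\{(U,0)\in X:E\subset U\}$.

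This set is an isotropic Grassmannian of $E'$. Its codimension in $f^{-1}(0)$ is $N-2k$, respectively $2N-4k+3$, and so at least three. Thus the divisor $f^{-1}(0)$ is singular and normal. It is connected because the general fiber is, so it is irreducible.
\end{proof}

For $IG(k,N)$, and for $OG(k,N)$ with $N$ odd, the group $\Aut(S)$ is connected. So Theorem \ref{main} fails for every $S$ of type $B$ or $C$. For $OG(k,N)$ with $N$ even, the example shows that the monodromy condition is needed.

\end{document}
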